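\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\BAH}{B_{\mathcal{A},\mathcal{H}}}

\begin{document}

\title[The radical of a blocker ideal]
{The radical of a blocker ideal, without the Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orner, Peeva and Sidman showed that, over an algebraically closed
field, the radical of the blocker ideal of a subspace arrangement is the
vanishing ideal of the double blocker. We prove this by one short
induction that starts from the definitions. The proof works over every
field, and it shows that the $p$-th power of the radical lies in the
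blocker ideal, where $p$ is the number of ambient hyperplanes. We also
write their description of the products of linear forms vanishing on an
arrangement as a closed formula.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $k$ be a field and let $S=k[x_1,\dots,x_n]$. Suppose that
$\AAA$ is a finite family of pairwise incomparable proper linear subspaces
of $k^n$, each an intersection of members of a central arrangement $\HHH$
of $p$ hyperplanes. Write $I_{\AAA}$ for the intersection of the linear
ideals of these subspaces. For two families inside the braid arrangement,
Li and Li \cite{li-li1} and Kleitman and Lov\'asz \cite{lovasz} found
generators of $I_{\AAA}$ that split into linear factors.

To explain these examples, Bj\"orner, Peeva and Sidman \cite{BPS} attached
to $\AAA$ a second arrangement $\AAA^*$, its {\it blocker}. They used it to
index the generators of an ideal $\BAH$, the {\it blocker ideal}. Their
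main theorem on this construction \cite[Theorem 3.3.4]{BPS} says that, for
algebraically closed $k$,
$$\rad(\BAH)=I_{\AAA^{**}},$$
and that this radical equals $I_{\AAA}$ exactly when $\AAA^{**}=\AAA$.

Their proof has four stages. It begins with two properties of a partial
order on antichains, and deduces from them the identity
$\AAA^{***}=\AAA^*$. It then combines this identity with two inclusions of
varieties to find the zero set of $\BAH$. Finally it applies Hilbert's
Nullstellensatz. We know of no other proof in the literature; the theorem is
quoted, with the same hypothesis on $k$, in \cite[\S 4]{bjorner-hultman}.
\smallskip

In \S 3 we replace these four stages by a direct proof that
$$(I_{\AAA^{**}})^p\subseteq\BAH\subseteq I_{\AAA^{**}}$$
over any field. The idea is to collect the factors of a generator of $\BAH$
one at a time. As long as the linear forms collected so far do not include
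all factors of some generator, every element of $I_{\AAA^{**}}$ is a
combination of the forms not yet collected. So each multiplication by
$I_{\AAA^{**}}$ supplies a new form, and there are only $p$ forms. The
argument needs no preliminary lemma and quotes no theorem. We have not found
the exponent $p$ in earlier work.

The combinatorial facts behind the induction are old. Passing from a set
that contains no member of a family to its complement, which meets every
member, is the basis of blocker duality for sets \cite{edmonds-fulkerson}.
For posets see \cite{matveev} and \cite[\S 2]{bjorner-hultman}. Passing from
such a transversal to a member of the blocker is a step in the proof of
\cite[Proposition 3.3.3(2)]{BPS}. The closest algebraic work concerns ideals
generated by all $a$-fold products of given linear forms
\cite{tohaneanu,BTX}, and is discussed in Remark \ref{rmk: primes}.
\smallskip

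In \S 4 we prove the other general theorem of that paper,
\cite[Theorem 4.2.4]{BPS}, which describes the ideal generated by all
products of linear forms in $I_{\AAA}$. Its original proof is only a few
lines long, and ours rests on the same observation. The gain there is just a
formula that involves no hyperplane arrangement; the new argument of this
paper is the one in \S 3.

\section{Notation and conventions}

\noindent Let $E=\{\ell_1,\dots,\ell_p\}$ consist of one defining linear
form for each hyperplane of $\HHH$. For $G\subseteq E$ put
$$I_G=(\,\ell\mid\ell\in G\,),\qquad Q_G=\prod_{\ell\in G}\ell ,$$
with $Q_\emptyset=1$. The ideal $I_G$ is generated by linear forms, so it is
prime. The {\it closure} of $G$ is the set $\overline{G}=E\cap I_G$ of forms
of $E$ in the linear span of $G$. It generates the same ideal as $G$.

A {\it flat} is a subset of $E$ equal to its closure. We identify an
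intersection of hyperplanes of $\HHH$ with the flat of forms vanishing on
it. The intersection lattice $L_{\HHH}$ then consists of the flats, ordered
by inclusion, and the condition $X\wedge Y\neq\hat 0$ becomes
$X\cap Y\neq\emptyset$. For flats $X$ and $Y$ we have $X\subseteq Y$ if and
only if $I_X\subseteq I_Y$.

By an {\it antichain} we mean a nonempty family $\CCC$ of nonempty, pairwise
incomparable flats. Thus antichains are the subspace arrangements embedded
in $\HHH$. The ideal
$$I_{\CCC}=\bigcap_{X\in\CCC}I_X$$
is an intersection of primes, hence radical. For infinite $k$ it is the
ideal of polynomials vanishing on the union of the subspaces. For finite $k$
we take the displayed formula as the definition, as is done in
\cite[\S 2]{BPS}.

\section{Blocker duality}

We first treat the ideal generated by the products $Q_X$ over an arbitrary
antichain. The blocker ideal is a special case.

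\subsection{The blocker}

\begin{defin}[\cite{BPS,matveev}]
The {\it blocker} $\CCC^*$ of an antichain $\CCC$ consists of the minimal
flats among those that meet every member of $\CCC$.
\end{defin}

The flat $E$ meets every member of $\CCC$ and the empty flat meets none, so
$\CCC^*$ is again an antichain.

\begin{thm}\label{thm: power}
Let $\CCC$ be an antichain, and put $I=I_{\CCC^*}$ and
$J=(\,Q_X\mid X\in\CCC\,)$. Then
$$I^p\subseteq J\subseteq I .$$
\end{thm}

\begin{proof}
Any $X\in\CCC$ and $Y\in\CCC^*$ have a form in common, so $Q_X\in I_Y$.
Hence $J\subseteq I$.

The other inclusion is the case $G=\emptyset$ of the claim
$$Q_G\,I^{\,p-|G|}\subseteq J\qquad\text{for all } G\subseteq E,$$
which we prove by downward induction on $|G|$. If $G$ contains a member of
$\CCC$, as $G=E$ does, then already $Q_G\in J$. Otherwise $E\setminus G$
meets every member of $\CCC$, so its closure contains some $Y\in\CCC^*$.
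Then $I\subseteq I_Y\subseteq I_{E\setminus G}$. Applying this to one factor
$I$ and using the induction hypothesis, we get
\[
Q_G\,I^{\,p-|G|}\;\subseteq\;
\sum_{\ell\in E\setminus G}Q_{G\cup\{\ell\}}\,I^{\,p-|G|-1}
\;\subseteq\;J .\qedhere
\]
\end{proof}

\subsection{The blocker ideal}

\begin{defin}[\cite{BPS}]
The {\it blocker ideal} of an arrangement $\AAA$ embedded in $\HHH$ is
$\BAH=(\,Q_X\mid X\in\AAA^*\,)$.
\end{defin}

For algebraically closed $k$, the assertions about radicals in the next
theorem are \cite[Theorem 3.3.4]{BPS}.

\begin{thm}\label{thm: main}
Let $k$ be any field. Then:
\begin{enumerate}
\item[(1)] $(I_{\AAA^{**}})^p\subseteq\BAH\subseteq I_{\AAA^{**}}$, and
therefore $\rad(\BAH)=I_{\AAA^{**}}$;
\item[(2)] $\rad(\BAH)=I_{\AAA}$ if and only if $\AAA^{**}=\AAA$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), take $\CCC=\AAA^*$ in Theorem \ref{thm: power} and recall that
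$I_{\AAA^{**}}$ is radical.

Part (2) follows from (1), because an antichain $\CCC$ is determined by
$I_{\CCC}$. Indeed, a prime containing $I_{\CCC}$ contains the product of
the ideals $I_X$ with $X\in\CCC$, and hence contains one of them. These
ideals are pairwise incomparable primes, so they are exactly the minimal
primes over $I_{\CCC}$. Each of them determines its flat, as $X=E\cap I_X$.
\end{proof}

\begin{rmk}\label{rmk: primes}
The primes containing an ideal of $a$-fold products are found in
\cite[Lemma 2.2]{tohaneanu} and \cite[Lemma 2.1]{BTX} by asking which of the
given forms a prime contains. That method also adapts to the setting of
Theorem \ref{thm: power}. A prime $P$ contains $J$ if and only if the flat
$E\cap P$ meets every member of $\CCC$, that is, if and only if
$P\supseteq I_Y$ for some $Y\in\CCC^*$. This gives $\rad(J)=I$ once one
quotes the theorem that a radical is an intersection of primes. The
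induction does not need that theorem, and it provides the exponent.
\end{rmk}

\subsection{Examples}
The two examples below concern the exponent. They are not used in any proof.

\begin{ex}[D. Kozlov, see {\cite[Example 4.2.2]{BPS}}]
Let $k$ have characteristic different from $2$. Let $E$ be the union of the
flats $\{x_1\pm x_2\}$ and $\{x_1\pm x_3\}$, and let $\AAA$ consist of these
two flats. The blocker $\AAA^*$ consists of the four pairs with one form from
each, and $\AAA^{**}=\AAA$. Here
$$\BAH=(x_1,x_2)(x_1,x_3)\neq(x_1,\,x_2x_3)=I_{\AAA^{**}},$$
so the power in Theorem \ref{thm: main} cannot be dropped.
\end{ex}

\begin{ex}
Let $S=\mathbb{Q}[x,y,z]$ and $U=\{2,\dots,d+1\}$ with $d\ge2$. Let $E$ be
the union of the three flats
$$\{x-ay\mid a\in U\},\quad\{y-bz\mid b\in U\},\quad\{z-cx\mid c\in U\},$$
so that $p=3d$, and let $\CCC$ consist of these flats. Three forms, one from
each flat, have determinant $1-abc\neq0$. Thus $\CCC^*=\{E\}$ and
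$I=(x,y,z)$. It follows that $J$ is a complete intersection of three forms
of degree $d$, and $S/J$ has Hilbert series $(1+t+\dots+t^{d-1})^3$. Hence
$I^{p-3}\not\subseteq J$. So the exponent in Theorem \ref{thm: power} cannot
in general be lowered by more than $2$.
\end{ex}

\section{Products of linear forms inside $I_{\AAA}$}

Let $I_1,\dots,I_r$ be the linear ideals of the subspaces in $\AAA$. Write
$P_{\AAA}$ for the ideal generated by all products of linear forms that lie
in $I_{\AAA}$. The factors are now arbitrary and need not come from $E$.

\subsection{A sum over partitions}
For nonempty $T\subseteq\{1,\dots,r\}$, let $W_T$ be the vector space of
linear forms in $\bigcap_{i\in T}I_i$.

Following \cite[Construction 4.2.3]{BPS}, let $\tilde\HHH\supseteq\HHH$ be
any hyperplane arrangement whose defining forms include a basis of each
$W_T$. One is obtained by adjoining such bases to $E$. The ideal
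$F_{\AAA,\tilde\HHH}$ is generated by those products of defining forms of
$\tilde\HHH$ that have a factor in each of $I_1,\dots,I_r$.

The equality of the outer terms below is \cite[Theorem 4.2.4]{BPS}. Its
authors point to \cite[Proposition 1.1]{li-li2} as a related result.

\begin{thm}\label{thm: products}
With $\pi$ running over the set partitions of $\{1,\dots,r\}$,
$$P_{\AAA}\;=\;\sum_{\pi}\ \prod_{T\in\pi}(W_T)\;=\;F_{\AAA,\tilde\HHH}.$$
\end{thm}

\begin{proof}
Let $f=f_1\cdots f_q\in I_{\AAA}$ be a product of linear forms. Each $I_i$
is prime, so it contains some factor $f_{j(i)}$. The nonempty fibers of the
map $j$ form a partition $\pi$, and $f\in\prod_{T\in\pi}(W_T)$. Thus
$P_{\AAA}$ lies in the sum.

Each summand is generated by products of defining forms of $\tilde\HHH$, one
taken from each $W_T$ with $T\in\pi$. Such a product has a factor in every
$I_i$. Hence the sum lies in $F_{\AAA,\tilde\HHH}$.

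Finally, every generator of $F_{\AAA,\tilde\HHH}$ is a product of linear
forms in $I_{\AAA}$, so $F_{\AAA,\tilde\HHH}\subseteq P_{\AAA}$.
\end{proof}

\begin{rmk}
To decide whether $I_{\AAA}$ is generated by products of linear forms, one
computes the spaces $W_T$ by linear algebra and compares the middle term of
Theorem \ref{thm: products} with $I_1\cap\dots\cap I_r$. This is
\cite[Algorithm 4.2.5]{BPS} without the steps that choose and enlarge an
embedding.
\end{rmk}

\end{document}
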